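\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Can repulsion alone turn a monovalent crystal into an ionic insulator?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended Hubbard Hamiltonian is studied at half-filling, for non-bipartite
hopping and for interactions which are positive definite, as Coulomb matrix
elements are. The ionic phase predicted by Siringo, Pucci and Angilella for
hydrogenoid bcc solids is not the mean-field ground state at any density. An
exact bound, valid for any hopping, also excludes the predicted charge transfer
for $2\le r_s\le4$. An ionic insulator exists nevertheless. On a bcc lattice of
$\ell$-site clusters we prove that there are non-magnetic ground states of CsCl
type with $U>zV$, and with a transfer close to $1-2/\ell$ electrons per site.
They are stabilized by the correlation energy, and their phase boundary is
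found in closed form at weak coupling.
\end{abstract}
\maketitle

Lithium and sodium are the textbook simple metals, yet both cease to be metallic
when they are compressed enough. After the predictions of Neaton and
Ashcroft~\cite{Neaton}, lithium was found to be a semiconductor near
80~GPa~\cite{Matsuoka} and sodium a transparent insulator near 200~GPa~\cite{Ma}.
In these phases the bcc structure is lost, and the valence electrons are pushed
into the interstices~\cite{Rousseau}. A different route had been proposed in 1995
by Siringo, Pucci and Angilella~\cite{SPA}. In their picture the nuclei stay in
place and one sublattice hands its electrons to the other, so that an element
becomes a salt. From a mean-field solution of an extended Hubbard model they
predicted such an ionic insulator for every hydrogenoid bcc solid with
$1.0<r_s<2.6$. Density functional calculations on bcc hydrogen find an
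antiferromagnet instead~\cite{Pfrommer}, but they do not tell whether the ionic
phase is possible at all.

The difficulty is that every charge distribution has a positive Coulomb energy,
so that the interaction matrix must be positive definite. For an on-site
repulsion $U$, and a repulsion $V$ with $z$ neighbours on the other sublattice,
this means $U>zV$. The state of the problem is as follows:
\emph{i)} charge order at half-filling has been proved for $U<zV$ and small
hopping~\cite{BK,FRU,Miyao16}, which is on the wrong side of this condition;
\emph{ii)} for bipartite hopping and a positive definite interaction, the
susceptibility bound of Kubo and Kishi~\cite{KK}, as extended by
Miyao~\cite{Miyao17}, forbids charge order, and correlations move the boundary
further into $U<zV$~\cite{Hirsch};
\emph{iii)} that bound rests on particle-hole symmetry, which is destroyed by the
next-nearest-neighbour hopping $t_2$ needed for a spherical Fermi surface. For
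this last case, which is that of Ref.~\cite{SPA}, we know of no exact result in
either direction.

In this Letter we show that a positive definite repulsion can produce an ionic
insulator, although not by the mechanism of Ref.~\cite{SPA}. We first show that
in mean field the ionic state always lies above an antiferromagnetic one
(Theorem~1). We then turn this comparison into a bound on the exact ground states,
for arbitrary hopping (Theorem~2). Our main result (Theorem~3) is that the exact
ground state can be ionic in spite of this. We exhibit half-filled crystals of
equivalent sites, with $U>zV$, which are non-magnetic ionic insulators with a
charge transfer as close to one electron per site as we wish. Thus the theorem of
Kubo, Kishi and Miyao does not survive the introduction of $t_2$.

For $N$ electrons on $N$ sites, with periodic boundary conditions, we write
\begin{equation}
H=K+\frac12\sum_{ij}V_{ij}q_iq_j ,\qquad q_i=n_{i\uparrow}+n_{i\downarrow}-1 ,
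\label{eq:H}
\end{equation}
where $K$ is a spin-independent hopping term with summable amplitudes,
$V_{ii}=U$ and $V_{ij}\ge0$. A sign $\eta_i=\pm1$ labels the two sublattices. We
assume that a group of symmetries of $H$ acts transitively on the sites, and that
each element preserves or exchanges the sublattices. Let $\tau$ be one which
exchanges them. The ionic order parameter is
$m=N^{-1}|\sum_i\eta_i\langle q_i\rangle|$. By symmetry $\eta$ is an eigenvector of
the matrix $(V_{ij})$. We call its eigenvalue $V_Q$, and we denote by $v\ge0$ any
lower bound on the spectrum of that matrix.

If the $V_{ij}$ are the Coulomb integrals of an orbital with form factor $f$, the
eigenvalues on the bcc lattice are, in atomic units,
\begin{equation}
\hat V({\bf k})=\frac{3}{r_s^3}\sum_{\bf G}
\frac{|f({\bf k}+{\bf G})|^2}{|{\bf k}+{\bf G}|^2}\ge0 ,
\label{eq:Vk}
\end{equation}
with ${\bf G}$ running over the reciprocal lattice~\cite{comment}. Here
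$V_Q=\hat V({\bf Q})$, with ${\bf Q}=(2\pi/a,0,0)$ and $a=(8\pi/3)^{1/3}r_s$. For the
$1s$ orbitals of Ref.~\cite{SPA}, $U=5/8$ and $f(p)=(1+p^2/4)^{-2}$. The six
largest terms of Eq.~(\ref{eq:Vk}) then give
\begin{equation}
V_Q\ge\frac{1.88}{r_s}\left(1+\frac{2.4}{r_s^2}\right)^{-4}>0 .
\label{eq:VQ}
\end{equation}

Let us first consider the mean-field approximation. The following statement holds
for Eq.~(\ref{eq:H}), and also for the full Coulomb Hamiltonian in the continuum
with fixed nuclei of any kind. Let $D(\rho)$ be the interaction of a density
$\rho$ with itself, that is $\sum V_{ij}\rho_i\rho_j$ or its continuum analogue.

\emph{Theorem 1. Let a Hartree--Fock state have the same density matrix $\gamma$,
with density $\rho$, for both spins, and let $\tau$ be any spatial symmetry of the
Hamiltonian. At any temperature, the state with $\gamma_\uparrow=\gamma$ and
$\gamma_\downarrow=\tau\gamma\tau^{-1}$ has a free energy lower by
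$\frac12D(\rho-\tau\rho)$. Hence, for a positive definite interaction, the density
of a non-magnetic minimizer has the full symmetry of the lattice.}

Indeed, the one-body energy, the exchange energy and the entropy are sums over
the two spins, and each summand is invariant under $\tau$. Only the Hartree term
changes. Since $D(\tau\rho)=D(\rho)$, it changes by
$\frac12D(\rho+\tau\rho)-\frac12D(2\rho)=-\frac12D(\rho-\tau\rho)$, which proves the
theorem. The idea that a spin wave gains the same exchange energy as a charge
wave, at no electrostatic cost, is Overhauser's~\cite{Overhauser}; related
statements are found in Refs.~\cite{Cizek,BLS}.

The proof is unchanged if the intersite exchange is dropped, as in
Ref.~\cite{SPA}. The ionic solution found there thus lies above a N\'eel state by
$\frac12V_Qm^2$ per site, and by Eq.~(\ref{eq:VQ}) this is positive at every
density. In Ref.~\cite{SPA} the lattice sum is approximated by its Madelung form,
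$V_Q=U-\alpha_{\rm M}V$ with $\alpha_{\rm M}=1.763$, and the ionic region is
$U<2\alpha_{\rm M}V-3.84\,t_1$. Theorem~1 confines it to $U\le\alpha_{\rm M}V$,
whatever $t_1$ and $t_2$ are. The hydrogenoid parameters enter the latter region
only for $r_s\lesssim1.5$, where the Madelung form violates Eq.~(\ref{eq:VQ}).

The same displacement of one spin species gives a bound on the exact states.

\emph{Theorem 2. For any hopping, consider $N$-electron states whose energy
exceeds the ground state energy of Eq.~(\ref{eq:H}) by $o(N)$. In the limit
$N\to\infty$ they obey}
\begin{equation}
2vm+2(V_Q-v)m^2\le U(1-m^2).
\label{eq:bound}
\end{equation}
\emph{In particular $m\le\sqrt{1+\kappa^2}-\kappa$ with $\kappa=v/U$, and
$m\le\sqrt2-1$ for the pure Hubbard model. The same holds at positive
temperature, for half-filled states within $o(N)$ of the minimal free energy.}

These states include those selected by an infinitesimal staggered field. They
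also account for long-range order in a symmetric ground state, by the
construction of Horsch and von der Linden~\cite{Horsch}.

To prove Eq.~(\ref{eq:bound}), average the state over spin rotations and over the
symmetries which preserve the sublattices. This changes neither the energy nor
$m$. Both spins now have the same one-body density matrix $\gamma$, and
$\gamma_{ii}=(1+\eta_im)/2$ for a suitable sign of $\eta$. The matrix
$V_{ij}-v\delta_{ij}$ is positive, and $\langle q_i^2\rangle\ge|\langle q_i\rangle|=m$
because $q_i$ is an integer. Therefore
\begin{equation}
\langle H\rangle\ge\langle K\rangle+\frac N2\left[vm+(V_Q-v)m^2\right].
\label{eq:lower}
\end{equation}
Now take the quasi-free state with $\gamma_\uparrow=\gamma$ and
$\gamma_\downarrow=\tau\gamma\tau^{-1}$. It has the same kinetic energy, and
$\langle q_i\rangle=0$. By Wick's theorem its energy is
\begin{equation}
\langle K\rangle+\frac{NU}{4}(1-m^2)-\sum_{i\ne j}V_{ij}|\gamma_{ij}|^2 .
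\label{eq:upper}
\end{equation}
Lieb's variational principle~\cite{Lieb} states that, for a non-negative pair
interaction, some $N$-electron determinant has an energy no larger than this.
Dropping the last term and comparing with Eq.~(\ref{eq:lower}), we obtain
Eq.~(\ref{eq:bound}). At positive temperature we work in Fock space, where the
quasi-free state is itself admissible. Its entropy is not smaller than that of
the original state, since averaging does not lower the entropy and quasi-free
states maximize it at fixed $\gamma$. This completes the proof.

The gap of Ref.~\cite{SPA} opens when the staggered potential reaches
$2t_2=1.6\,t_1$, at the coupling $3.84\,t_1$. The insulator predicted there thus
has $m\ge3.2/3.84>0.83$. On the other hand, Eq.~(\ref{eq:VQ}) gives $V_Q\ge0.143$
for $2\le r_s\le4$, and Eq.~(\ref{eq:bound}) with $v=0$ then gives $m<0.83$. This
range covers the transition predicted for sodium at $r_s\approx2.6$, where
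$m<0.78$. For the Madelung form of the interaction, we may spread each charge
over a sphere whose diameter is the nearest-neighbour distance~\cite{Onsager}.
This shows that $v=U-2V$ is a lower bound, so that $m<0.83$ whenever $U\ge2.25\,V$.
The ionic region of Ref.~\cite{SPA} extends instead up to $U\approx3.5\,V$.

One might expect that a better argument would give $m=0$, as it does for
bipartite hopping. We now show that this is false. Replace each point $R$ of the
bcc lattice by a cluster of sites $\alpha=1,\dots,\ell$, with $\ell\ge4$ even. Two
sites of a cluster are joined by the hopping amplitude $-t_1$ if their labels have
opposite parity, and by $-t_2$ otherwise. For $\ell=4$ the cluster is a square with
its diagonals. An amplitude $-t'$ joins equally labelled sites of neighbouring
clusters. The repulsion is $U$ on a site, and $V\ge0$ between any two sites of
neighbouring clusters, so that $z=8\ell$. All sites are equivalent, and $\eta$ is
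the sign of the bcc sublattice. The eigenvalues of $(V_{ij})$ are $U$ and
$U+zV\prod_{\nu=1}^3\cos(k_\nu a/2)$, so we take $v=V_Q=U-zV$.

\emph{Theorem 3. Let $0<t_2<t_1$ and $(\ell+2)t_2^2>\ell t_1^2$. For every
sufficiently small $U>0$ there is a threshold}
\begin{equation}
v_c=\frac{U^2}{\ell^2(\ell-2)}\,
\frac{(\ell+2)t_2^2-\ell t_1^2}{t_1(t_1^2-t_2^2)}+O(U^3)>0
\label{eq:vc}
\end{equation}
\emph{with the following property. Fix $V$ with $0<U-zV<v_c$, and let $|t'|$ and
the temperature $T\ge0$ be small enough. Then, in an interval of chemical
potentials, there are two pure phases exchanged by $\tau$. Both are invariant
under spin rotations and have exponentially decaying truncated correlations, and}
\begin{equation}
m\to1-2/\ell\qquad(t',T\to0).
\end{equation}
\emph{At $T=0$ they are exactly half-filled throughout the interval, so that they
are insulators. If instead $U-zV>v_c$, there is a single such phase, with $m=0$.}

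For the proof we first set $t'=0$. The cluster charges $Z_R=\sum_\alpha q_{R\alpha}$
are then conserved. Completing the square in $V\sum Z_RZ_{R'}$ we find, up to a
constant,
\begin{equation}
H_0=\sum_R\left[h_R-\frac{U-v}{2\ell}Z_R^2\right]
+\frac V2\sum_{\langle RR'\rangle}(Z_R+Z_{R'})^2 .
\label{eq:H0}
\end{equation}
Here $h$ is the hopping term of one cluster plus $UI$, with
$I=\sum_\alpha(n_{\alpha\uparrow}-\frac12)(n_{\alpha\downarrow}-\frac12)$. Let $E(Z)$ be
the lowest eigenvalue of $h$ at charge $Z$, and put
\begin{equation}
\Phi(Z)=E(Z)-\frac{U-v}{2\ell}Z^2 .
\end{equation}
We compute $\Phi$ by perturbation theory in $U$. This converges, since only one
finite cluster is involved.

After a shift by $t_2$, which we absorb in the chemical potential, the hopping
matrix of a cluster is $-\lambda_+|u\rangle\langle u|+\lambda_-|w\rangle\langle w|$, where
\begin{equation}
u_\alpha=\frac1{\sqrt\ell},\qquad w_\alpha=\frac{(-1)^\alpha}{\sqrt\ell},\qquad
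\lambda_\pm=\frac\ell2(t_1\pm t_2).
\end{equation}
The remaining $g=\ell-2$ orbitals form a degenerate shell at zero energy. We choose
for it a real basis $\varphi_j$, with $g/2$ orbitals on the even sites and $g/2$ on
the odd ones. At $U=0$ the lowest states have $u$ full and $w$ empty, and any
charge $|Z|\le g$. Let $P$ project on them. All other states are higher by at
least $\lambda_-$. At $Z=\pm g$ the shell is full or empty, and the state is a
non-degenerate singlet. These two states are our ions.

At first order, put $b=g/2\ell$. The shell component of the site $\alpha$ has
squared norm $2b$, and the filled orbital $u$ contributes $1/\ell=\frac12-b$ to
$n_{\alpha\sigma}$. Hence $x_{\alpha\sigma}=P(n_{\alpha\sigma}-\frac12)P$ has the
eigenvalues $\pm b$ on the range of $P$. With
$X_\alpha=x_{\alpha\uparrow}+x_{\alpha\downarrow}$, whose sum over $\alpha$ is $Z$, we have
there
\begin{equation}
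PIP=\sum_\alpha x_{\alpha\uparrow}x_{\alpha\downarrow}
=-\ell b^2+b\sum_\alpha|X_\alpha|\ge-\ell b^2+b|Z| .
\label{eq:first}
\end{equation}
Equality holds for the two ions, and at $Z=0$ for a shell filled with parallel
spins. It follows that
\begin{equation}
\Phi(Z)-\Phi(0)\ge\frac{U}{2\ell}|Z|(g-|Z|)+\frac{v}{2\ell}Z^2+O(U^2),
\qquad|Z|\le g,
\label{eq:Phi1}
\end{equation}
with equality at $Z=\pm g$. The intermediate charges are thus excluded at order
$U$. For $v=O(U^2)$ the two ions and the neutral cluster are tied at this order,
and the second order decides among them.

We need all the neutral states which minimize Eq.~(\ref{eq:first}). They are those
annihilated by every $X_\alpha$. Summing over the even sites shows that the even
half of the shell is half-filled. Moreover, the shell component of no site is
doubly occupied. By Mielke's theorem~\cite{Mielke}, the states of a half-filled
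degenerate band with this property are exactly the saturated ferromagnetic ones,
provided that the projector on the band is an irreducible matrix. Here that
matrix is $\delta_{\alpha\beta}-2/\ell$ on the even sites, which is irreducible. The
same holds for the odd sites. The minimizers therefore consist of two free spins
${\bf S}_{\rm e}$ and ${\bf S}_{\rm o}$, each of length $S=g/4$.

On this space the second-order Hamiltonian has the form
$C+J\,{\bf S}_{\rm e}\cdot{\bf S}_{\rm o}$. To see this, split $I=I_{\rm e}+I_{\rm o}$
according to the parity of the site, and note that the energy denominators
depend only on the occupations of $u$ and $w$. A term containing $I_{\rm e}$ twice
is a rotation invariant operator on one multiplet, hence a constant. The same
holds for $I_{\rm o}$. In a mixed term, each factor must conserve the number of
electrons in its own half of the shell, and must also move an electron between
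$u$ and $w$. It is therefore at most bilinear in the shell operators. By the
Wigner--Eckart theorem it is at most linear in the corresponding spin, which
proves the claim. Thus $C$ and $J$ are fixed by two determinants, with parallel
and with antiparallel spins, in which
$\langle{\bf S}_{\rm e}\cdot{\bf S}_{\rm o}\rangle=\pm S^2$.

Put $\lambda=\lambda_++\lambda_-=\ell t_1$. Since $u_\alpha^2=w_\alpha^2=|u_\alpha w_\alpha|=1/\ell$,
the orthogonality of the orbitals leaves only the following two-electron
excitations, each with matrix element $\pm U/\ell$:
\emph{i)} in every case $(u,u)\to(w,w)$, at the cost $2\lambda$;
\emph{ii)} for $Z=-g$, the $g$ processes $(u,u)\to(\varphi_j,\varphi_j)$, at the cost
$2\lambda_+$;
\emph{iii)} for $Z=g$, the $g$ processes $(\varphi_j,\varphi_j)\to(w,w)$, at the cost
$2\lambda_-$;
\emph{iv)} for either neutral determinant, the $g$ processes in which the
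electron in $\varphi_j$ goes to $w$ while one of opposite spin goes from $u$ to
$\varphi_j$, at the cost $\lambda$.
One-electron excitations require a non-uniform spin-resolved density. This occurs
only in the antiparallel determinant, where that density is
$\frac12\pm(-1)^\alpha b$. There each spin is excited from $u$ to $w$, with matrix
element $\pm Ub$ and at the cost $\lambda$. Writing the second-order energies as
$-(U/\ell)^2(e+1/2\lambda)$, we obtain
\begin{equation}
e_{-g}=\frac{g}{2\lambda_+},\quad e_{g}=\frac{g}{2\lambda_-},\quad
e_{\rm par}=\frac g\lambda,\quad e_{\rm anti}=\frac{g+g^2/2}{\lambda}.
\label{eq:second}
\end{equation}
Hence $J>0$, and the neutral ground state is the unique singlet, in which
${\bf S}_{\rm e}\cdot{\bf S}_{\rm o}=-S(S+1)$. For it,
\begin{equation}
e_0=e_{\rm anti}+\frac{e_{\rm anti}-e_{\rm par}}{2S}=\frac{2g+g^2/2}{\lambda}.
\end{equation}
We now define $v_c$ by the exact relation
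\begin{equation}
\tfrac12[\Phi(g)+\Phi(-g)]-\Phi(0)=\frac{g^2}{2\ell}(v-v_c),
\end{equation}
whose left side is linear in $v$ with this slope. The energies just found give
\begin{equation}
v_c=\frac{U^2}{\ell g}\left[\frac1{2\lambda_+}+\frac1{2\lambda_-}
-\frac{\ell+2}{\lambda}\right]+O(U^3),
\label{eq:vc2}
\end{equation}
which is Eq.~(\ref{eq:vc}).

Choose the chemical potential $\mu=O(U^2)$ so that $\Phi(Z)-\mu Z$ takes equal
values at $Z=\pm g$. For $0<v<v_c$ and small $U$, Eq.~(\ref{eq:Phi1}) shows that
these are its only minima. The last term of Eq.~(\ref{eq:H0}) is non-negative,
and it vanishes on a pair of ions only if their charges are opposite. Let us
share each cluster term among the eight bonds which leave the cluster. Then
$H_0-\mu\sum Z_R$ is a sum of commuting bond energies, each minimized exactly by a
pair of opposite ions. There are two ground states, the two CsCl arrangements,
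with $m=g/\ell$. Any other state of a bond costs at least a fixed positive energy.
A small change of $\mu$ preserves these facts, since it adds to each bond a small
multiple of $Z_R+Z_{R'}$. For $v>v_c$ the same argument gives one ground state, the
product of the neutral singlets.

It remains to switch on $t'$. We use the Pirogov--Sinai theorem for lattice
fermions, due to Datta, Fern\'andez and Fr\"ohlich~\cite{DFF} and to Borgs and
Koteck\'y~\cite{BK}, in the following form. Take a periodic finite-range
Hamiltonian in two or more dimensions, diagonal in the occupation numbers, with
finitely many periodic ground configurations. Assume the Peierls condition, that
each place where a configuration is not locally one of these costs a fixed
energy. Add a periodic finite-range perturbation, even in the fermion operators,
and suppose that symmetries of the total Hamiltonian relate the ground
configurations to one another. If the perturbation and $T\ge0$ are small, each
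ground configuration gives rise to a pure phase, and the periodic Gibbs state
tends to their equal mixture. Each phase is given by a convergent contour
expansion, clusters exponentially, and tends to its configuration as the
perturbation and $T$ vanish.

In every cluster, apply a number-conserving unitary operator which maps the
eigenstates of $h$ to the occupation number basis. This makes $H_0$ diagonal, and
it leaves the $t'$ term even and of nearest-neighbour range. The Peierls
condition was verified above, and $\tau$ exchanges the two arrangements, so the
theorem applies. The phases are invariant under spin rotations, because $H$ is
invariant and the boundary states which select them are products of singlets.
Finally, the hopping conserves the number of electrons. The chemical potential
therefore enters only the weights of those contours which wind around the
imaginary time axis, and these are absent at $T=0$~\cite{Ueltschi}. The density at
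$T=0$ is thus that of the ground configurations, one electron per site, throughout
the interval of $\mu$. This completes the proof of Theorem~3.

The origin of the phase can be read from Eq.~(\ref{eq:second}). Each ion gains
correlation energy across one of the two level spacings, while a neutral cluster
must bridge their sum. The hopping $t_2$ makes the spacings unequal, and this
favours the ions, since $1/2\lambda_++1/2\lambda_-\ge2/\lambda$. Their advantage must
overcome the magnetic energy of the neutral singlet, which sets the threshold
$t_2/t_1=\sqrt{\ell/(\ell+2)}$, equal to $0.82$ for the square. Below this ratio
Eq.~(\ref{eq:vc2}) gives $v_c<0$, in keeping with Refs.~\cite{KK,Miyao17} at $t_2=0$.
The effect is of second order in $U$, and by Theorem~1 no non-magnetic
Hartree--Fock minimizer shows it. That second-order correlations can make the
energy of a Hubbard molecule non-convex in its charge is known from the work of
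Chakravarty, Gelfand and Kivelson~\cite{CGK}. Weakly coupled squares were
studied in this spirit by Yao, Tsai and Kivelson~\cite{Yao}. Those works concern
the pairing of carriers in doped clusters. Here the crystal is half-filled, and
whole shells are transferred. Since $\ell$ is arbitrary, Theorem~3 also shows that
no bound $m\le m_0<1$ can hold in Theorem~2 for all $\kappa>0$.

What, then, of sodium? By Theorem~1, a non-magnetic Hartree--Fock ground state can
lower the symmetry of its charge density only if the nuclei move, as they do in
the observed insulating phases. Beyond mean field our conclusions for the
hydrogenoid solid are weaker. Theorem~2 excludes the predicted charge transfer
for $2\le r_s\le4$, but it does not exclude a smaller one, and it is inconclusive at
much higher densities. Nor is the crystal of Theorem~3 a model of any alkali
metal. It is built from weakly coupled clusters, its interaction has finite
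range, and its ionic window has a width of order $U^2/t_1$. It does settle the
question of principle. A crystal of equivalent monovalent sites with a positive
definite repulsion can be an almost completely ionic insulator, and this takes
both a frustrated hopping and electron correlation.

\end{document}
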